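\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{\textbf{A Bernstein theorem for scalar-flat graphs\\ in dimensions up to eight}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an entire graph over $\mathbb R^n$, $n\le8$, with zero scalar
curvature is a hyperplane if the equation is uniformly elliptic along it.
For $n\le7$ a much weaker condition suffices, and the conclusion holds for
all properly immersed stable hypersurfaces with Euclidean volume growth.
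The latter range of dimensions is optimal. The proof uses no monotonicity
formula. It rests on a weighted stability inequality built from a
directional Jacobi inequality and the first two Newton tensors.
\end{abstract}

\section{Introduction}

Let $X:\Sigma^n\to\mathbb R^{n+1}$ be a two-sided hypersurface with shape
operator $A$, principal curvatures $\kappa_1\ge\dots\ge\kappa_n$ and mean
curvature $H=\tr A$. We study the equation of zero scalar curvature,
\begin{equation}\label{eq:main}
 \sigma_2(\kappa)=\tfrac12\bigl(H^2-|A|^2\bigr)=0,\qquad H\ge0 .
\end{equation}
Its linearization is $L-3\sigma_3$, where
\[
 L=\Div(T\nabla\,\cdot\,),\qquad T=Hg-A,
\]
is the operator of Cheng and Yau \cite{CY}. The tensor $T$ is nonnegative.
It is positive exactly where $A$ has rank at least two \cite{HL}.

Solutions of \eqref{eq:main} are critical points of $\int H$ \cite{Reilly},
just as minimal hypersurfaces are critical points of area. Following
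Alencar, do Carmo and Elbert \cite{ACE}, a solution is called \emph{stable}
if
\begin{equation}\label{eq:stable}
 \int_\Sigma(-3\sigma_3)f^2\le\int_\Sigma T(\nabla f,\nabla f)
\end{equation}
for every compactly supported Lipschitz function $f$. Entire graphs
satisfying \eqref{eq:main} are stable \cite{ASZ}.

For minimal graphs, Bernstein's theorem was extended to dimension three by
De Giorgi \cite{DG}, to dimension four by Almgren \cite{Almgren}, and to
$n\le7$ by Simons \cite{Simons}. It fails for $n\ge8$ \cite{BDG}. These
proofs pass to a tangent cone by means of the monotonicity formula. Schoen,
Simon and Yau \cite{SSY} found an integral argument which avoids cones, but
it stops at $n=5$.

For \eqref{eq:main}, an entire graph need not be a hyperplane. Every convex
function of one variable is a solution, and along its graph the equation is
nowhere elliptic. The condition that $T$ be uniformly comparable to $Hg$ is
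equivalent to
\begin{equation}\label{eq:elliptic}
 -\sigma_3(\kappa)\ge\delta|A|^3\qquad\text{for some }\delta>0;
\end{equation}
see Lemma~\ref{lem:algebra}. When $\sigma_2=0$, this condition forces
$H\ge0$.

The Bernstein problem for \eqref{eq:main} has been studied mainly for $n=3$
\cite{ACE,ACS,ASZ,SN}. In that dimension Silva Neto \cite{SN} proved that
there is no entire graph with $H>0$ satisfying \eqref{eq:main} and
\eqref{eq:elliptic}. In all dimensions, Alencar, Santos and Zhou \cite{ASZ}
excluded complete stable solutions with $\sigma_3\neq0$ for which the integral
of $|A|^3$ over geodesic balls is $o(R^2)$. The expected range of
dimensions comes from cones. Barbosa and do Carmo \cite{BC} showed that
scalar-flat cones with smooth compact link and $\sigma_3\ne0$ are unstable
for $n\le7$, and that a stable one exists for $n=8$. By analogy with minimal
hypersurfaces, one expects a Bernstein theorem for stable hypersurfaces when
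$n\le7$ and for graphs when $n\le8$. However, we know of no monotonicity
formula for \eqref{eq:main}, and without one the problem does not reduce to
cones. We prove both statements directly.

\begin{theorem}\label{thm:graph}
Let $3\le n\le8$. Suppose that the graph of $u\in C^\infty(\mathbb R^n)$ has
zero scalar curvature and satisfies \eqref{eq:elliptic}. Then $u$ is affine.
\end{theorem}

No growth condition is imposed on $u$, on $Du$, or on $A$. In the next
theorem the equation is allowed to degenerate. We write $B_R$ for Euclidean
balls in $\mathbb R^{n+1}$.

\begin{theorem}\label{thm:stable}
There is an absolute constant $\varepsilon>0$ with the following property.
Let $3\le n\le7$, and let $\Sigma^n$ be a connected, properly immersed,
stable solution of \eqref{eq:main} without boundary.
\begin{enumerate}
\item[\textup{(i)}] If $\Sigma$ is not a hyperplane, there is $c>0$ such that
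\[
 \int_{\Sigma\cap B_R}|A|^3\ge cR^{\,n-3+\varepsilon}
 \qquad\text{for all large }R.
\]
\item[\textup{(ii)}] Suppose that $|\Sigma\cap B_R|=O(R^n)$ and that, for
some constants $\Lambda,m\ge1$,
\begin{equation}\label{eq:weak}
 |X||A|\le\Lambda\bigl(1+|X||\kappa_n|\bigr)^m
 \qquad\text{outside a compact set}.
\end{equation}
Then $\Sigma$ is a hyperplane.
\end{enumerate}
In particular, for $n\le7$ every entire graph satisfying \eqref{eq:main} and
\eqref{eq:weak} is a hyperplane.
\end{theorem}

\begin{remark}
Since $-\sigma_3\le C|\kappa_n||A|^2$, condition \eqref{eq:elliptic} implies
\eqref{eq:weak} with $m=1$. So does the decay $|A|=O(|X|^{-1})$.
Theorem~\ref{thm:stable} fails for $n\ge8$: in these dimensions Sato and
de Souza Neto \cite{SS} constructed embedded stable solutions asymptotic to
cones over products of spheres.

Cylinders over convex curves show that neither \eqref{eq:elliptic} nor
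\eqref{eq:weak} can simply be omitted. One may ask whether these cylinders
are the only entire solutions for $n\le8$ when no such condition is imposed.
We do not prove this.
\end{remark}

We now describe the argument. The mean curvature is a subsolution of the
linearized equation, with a surplus that is quadratic in $\nabla H$. The
coefficient of this surplus depends on the principal direction. We keep this
dependence, as Qiu and Yan \cite[Proposition~4.1]{QY} do in their Jacobi
inequality for $\sigma_2=1$, which builds on Shankar and Yuan \cite{SY}. The
least value of the coefficient is $4/n$. With that value alone, the method of
\cite{SSY} stops at $n=6$. In a direction of zero curvature, such as the
radial direction of a cone, the coefficient equals $2$.

On a general hypersurface, the radial direction may be strongly curved. We
test \eqref{eq:stable} with $H/r$, where $r$ is a distance function, and add
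the divergence of a vector field made from the two divergence-free tensors
$T$ and $TA$. The first supplies a positive term. The second cancels the
part that is linear in the radial curvature. What remains is positive at
every point. Divergence identities for curvature tensors were also combined
with stability by Hong, Li and Wang \cite{HLW2}, with Green function weights,
in their proof of the stable Bernstein theorem for minimal hypersurfaces in
$\mathbb R^7$.

For a graph over $\mathbb R^8$, we let $r$ be the distance to a vertical
line. The resulting error term is negligible on a tall cylinder. This takes
the place of De Giorgi's splitting argument \cite{DG}. Together with an
$\varepsilon$-regularity theorem, it shows that the graph is almost flat near
the line at one high level and at one low level. The vertical translates of
an epigraph are nested, so the graph is also almost flat in between.

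Section~\ref{sec:prelim} collects notation and basic identities.
Section~\ref{sec:stable} proves the weighted inequality and
Theorem~\ref{thm:stable}. Section~\ref{sec:graph} contains the
$\varepsilon$-regularity theorem and the proof of Theorem~\ref{thm:graph}.

\section{Preliminaries}\label{sec:prelim}

All hypersurfaces below are smooth, properly immersed solutions of
\eqref{eq:main} without boundary. We denote the unit normal by $\nu$ and use
the convention $A=d\nu$, so that $\nabla^2X=-A\otimes\nu$. Integrals are
taken over $\Sigma$ with respect to its area measure $\mu$, unless another
measure is displayed. Ambient derivatives are denoted by $D$. We fix an even
function $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-1,1]$.

By \eqref{eq:main}, $H=|A|$ and $0\le T\le2Hg$. Put
\[
 |U|_T^2=T(U,U),\qquad
 V=\tr(TA^2)=H^3-\tr A^3=-3\sigma_3,\qquad
 Q=|\nabla A|^2-|\nabla H|^2 .
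\]
Since $\sigma_2=0$, the second Newton tensor is $-TA$. The Codazzi equations
give
\begin{equation}\label{eq:newton}
 \Div T=\Div(TA)=0,\qquad \tr T=(n-1)H,\qquad \tr(TA)=0 .
\end{equation}
We also use the standard identities
\begin{equation}\label{eq:L}
 LX=0,\qquad L\nu=-V\nu,\qquad LH=Q-VH;
\end{equation}
see \cite{Reilly} and \cite[Lemma~3.7]{ACC}. The first one implies
\begin{equation}\label{eq:Leta}
 |L\eta|\le CH|D^2\eta|\qquad\text{for }\eta\in C^2(\mathbb R^{n+1}).
\end{equation}
At a zero of $H$ we have $A=0$ and $\nabla H=0$. Elsewhere we write
$\lambda_i=\kappa_i/H$, so that
\[
 \sum_i\lambda_i=\sum_i\lambda_i^2=1 .
\]

The product $\Sigma\times\mathbb R^j$ is again a solution, with the same
$H$, $V$ and $Q$. It is stable if $\Sigma$ is stable. In particular,
pointwise inequalities proved for $n=8$ hold for all $n\le8$.

\begin{lemma}\label{lem:algebra}
If $n\le8$, then $-\frac34\le\lambda_i\le1$ and
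\[
 H\kappa_n^2\le V\le\tfrac{21}{16}H^3,\qquad
 H^2(H-\kappa_1)\le V\le5H^2(H-\kappa_1).
\]
\end{lemma}

\begin{proof}
Both lower bounds for $V$ follow from $V=\sum_i(H-\kappa_i)\kappa_i^2$ and
$\kappa_n\le0$. For the other assertions take $n=8$. The Cauchy--Schwarz
inequality gives $(1-\lambda_i)^2\le7(1-\lambda_i^2)$, which is the stated
range. Summing
\[
 0\le\bigl(\lambda_i+\tfrac34\bigr)\bigl(\lambda_i-\tfrac14\bigr)^2
 =\lambda_i^3+\tfrac14\lambda_i^2-\tfrac5{16}\lambda_i+\tfrac3{64}
\]
gives $\sum_i\lambda_i^3\ge-\frac5{16}$. Finally,
$1-\sum_i\lambda_i^3\le(1-\lambda_1^3)+(1-\lambda_1^2)\le5(1-\lambda_1)$.
\end{proof}

We write points of $\mathbb R^{n+1}$ as $(x,z)\in\mathbb R^n\times\mathbb R$,
denote balls of $\mathbb R^n$ by $B'_R$, and set $e=\nabla z$. For the graph
of $u$ we put
\[
 \varphi=(1+|Du|^2)^{-1/2},\qquad N(x,z)=\varphi(x)\,(Du(x),-1),\qquad
 E=\{z>u(x)\}.
\]
Then $\nu=N|_\Sigma$ is the outer normal of $E$, and
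\[
 \Div_{\mathbb R^{n+1}}N=H(x),\qquad dx=\varphi\,d\mu,\qquad
 \nabla\varphi=-Ae,\qquad L\varphi=-V\varphi .
\]

\begin{lemma}\label{lem:graph}
An entire graph satisfying \eqref{eq:main} is stable, and
$\mu(B_R(p))\le C(n)R^n$ for every ball $B_R(p)$.
\end{lemma}

\begin{proof}
Integration by parts gives
$\int(|\nabla f|_T^2-Vf^2)=\int\varphi^2|\nabla(f/\varphi)|_T^2\ge0$.
Next, $\int_{B'_R(x_0)}H\,dx\le|\partial B'_R|$, because $|\varphi Du|\le1$.
Since $H\ge0$, the divergence theorem for $N$ on $E\cap B_R(p)$ yields
$\mu(B_R(p))\le|\partial B_R|+2R\,|\partial B'_R|$.
\end{proof}

\section{Stable hypersurfaces}\label{sec:stable}

In this section we derive the weighted inequality in dimension eight. We then
apply it to products in order to prove Theorem~\ref{thm:stable}.

\subsection{The Jacobi inequality}

The following lemma is the version for $\sigma_2=0$ of the directional
estimate in \cite[Proposition~4.1]{QY}. Set
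\[
 K(\lambda)=\frac{18+10\lambda}{9-4\lambda+16\lambda^2}.
\]

\begin{lemma}\label{lem:jacobi}
Let $n\le8$. At a point where $H>0$, in an orthonormal principal frame,
\begin{equation}\label{eq:jacobi}
 Q\ge\sum_iK(\lambda_i)(1-\lambda_i)H_i^2 .
\end{equation}
Moreover, $K\ge\frac12$ on $[-\frac34,1]$. Hence $Q\ge0$ and
$HQ\ge\frac12|\nabla H|_T^2$ everywhere.
\end{lemma}

\begin{proof}
Take $n=8$. The components $h_{ijk}$ of $\nabla A$ are symmetric, so
\[
 |\nabla A|^2\ge\sum_iS_i,\qquad S_i:=h_{iii}^2+3\sum_{j\ne i}h_{jji}^2 .
\]
Fix $i$ and write $\lambda=\lambda_i$. Differentiating $H=\tr A$ and $H=|A|$
gives $H_i=\sum_jh_{jji}=\sum_j\lambda_jh_{jji}$. Thus, for every real $\tau$,
\[
 H_i=\sum_jc_jh_{jji},\qquad c_j=\lambda_j+\tau(1-\lambda_j),\qquad
 \sum_jc_j^2=1+7\tau^2 .
\]
By the Cauchy--Schwarz inequality, $3H_i^2\le(1+7\tau^2+2c_i^2)S_i$. The
minimum of $7\tau^2+2c_i^2$ over $\tau$ is
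$14\lambda^2/(9-4\lambda+2\lambda^2)$. Therefore
\[
 S_i-H_i^2\ge
 \left(\frac{3(9-4\lambda+2\lambda^2)}{9-4\lambda+16\lambda^2}-1\right)H_i^2
 =K(\lambda)(1-\lambda)H_i^2 .
\]
This proves \eqref{eq:jacobi}. The inequality $K\ge\frac12$ is equivalent to
$(3+4\lambda)(9-4\lambda)\ge0$.
\end{proof}

As in \cite{SSY,SN}, this gives an integral estimate.

\begin{lemma}\label{lem:ssy}
Let $\Sigma$ be stable, $n\le8$, and $q\in\{1,\frac32\}$. For every compactly
supported Lipschitz function $\eta$,
\[
 \int\bigl(VH^{2q}+H^{2q-2}|\nabla H|_T^2\bigr)\eta^2
 \le C\int H^{2q+1}|\nabla\eta|^2 .
\]
\end{lemma}

\begin{proof}
Put
\[
 P=\int\eta^2H^{2q-2}|\nabla H|_T^2,\qquad
 S=\int\eta H^{2q-1}T(\nabla H,\nabla\eta),\qquad
 U=\int H^{2q}|\nabla\eta|_T^2 .
\]
Multiply $LH=Q-VH$ by $H^{2q-1}\eta^2$, integrate, and use
Lemma~\ref{lem:jacobi}. Then apply \eqref{eq:stable} to $H^q\eta$. We obtain
\[
 \bigl(2q-\tfrac12\bigr)P+2S\le\int VH^{2q}\eta^2\le q^2P+2qS+U .
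\]
Since $2q-\frac12-q^2\ge\frac14$ and $S^2\le PU$, we get $P\le CU$. The lemma
follows.
\end{proof}

\subsection{The weighted inequality}

Let $n=8$. Away from the vertical axis, set
\[
 r=|x|,\qquad \zeta=\nabla r,\qquad t=\langle Dr,\nu\rangle,\qquad
 \text{so that}\quad|\zeta|^2+t^2=1 .
\]
We use the test function and the vector field
\[
 f=\frac Hr,\qquad
 Y=\frac H{r^2}\,T\nabla H+\frac1{r^3}\Bigl(H^2T+\frac32H\,TA\Bigr)\zeta .
\]

\begin{proposition}\label{prop:pointwise}
At every point with $r>0$,
\begin{equation}\label{eq:pointwise}
 \Div Y+\frac98\bigl(Vf^2-|\nabla f|_T^2\bigr)
 \ge\frac1{r^4}\Bigl(\frac{H^3}{12}-4H^2|Ae|\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:L},
\begin{align*}
 &\Div\bigl(r^{-2}H\,T\nabla H\bigr)+\tfrac98\bigl(Vf^2-|\nabla f|_T^2\bigr)\\
 &\qquad=r^{-2}\bigl(HQ-\tfrac18|\nabla H|_T^2+\tfrac18VH^2\bigr)
 +\tfrac14r^{-3}H\,T(\nabla H,\zeta)-\tfrac98r^{-4}H^2|\zeta|_T^2 .
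\end{align*}
We have $\nabla^2(r^2/2)=g-e\otimes e-rtA$. Hence every divergence-free
symmetric tensor $S$ satisfies
\[
 \Div(r^{-3}S\zeta)
 =r^{-4}\bigl[\tr S-S(e,e)-rt\tr(SA)-4S(\zeta,\zeta)\bigr].
\]
Taking $S=T$ and $S=TA$, and using \eqref{eq:newton}, we find
\begin{align*}
 \Div(r^{-3}H^2T\zeta)
 &=2r^{-3}H\,T(\nabla H,\zeta)
 +r^{-4}H^2\bigl[7H-T(e,e)-4|\zeta|_T^2\bigr],\\
 \Div(r^{-3}H\,TA\zeta)
 &=r^{-3}(TA)(\nabla H,\zeta)
 -r^{-4}H\bigl[(TA)(e,e)+rtV+4(TA)(\zeta,\zeta)\bigr].
\end{align*}
The terms containing $e$ satisfy
\[
 7H-T(e,e)\ge6H-|Ae|,\qquad |(TA)(e,e)|\le2H|Ae| .
\]

If $H=0$ at the point, both sides of \eqref{eq:pointwise} vanish. Otherwise
choose a principal frame, and put $\xi_i=rH_i/H$ and $h=rH$. Add the three
identities, the last with the factor $\frac32$, multiply by $r^4H^{-3}$, and
use \eqref{eq:jacobi}. It then suffices to show that
\begin{equation}\label{eq:form}
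\begin{aligned}
 6&+\frac V{H^3}\Bigl(\frac{h^2}8-\frac32th\Bigr)\\
 &+\sum_i(1-\lambda_i)\Bigl[\bigl(K(\lambda_i)-\tfrac18\bigr)\xi_i^2
 +\bigl(\tfrac94+\tfrac32\lambda_i\bigr)\xi_i\zeta_i
 -\bigl(\tfrac{41}8+6\lambda_i\bigr)\zeta_i^2\Bigr]\ge\frac1{12}.
\end{aligned}
\end{equation}

We first claim that
\begin{equation}\label{eq:poly}
 \frac{\bigl(\frac98+\frac34\lambda\bigr)^2}{K(\lambda)-\frac18}
 \le\frac34+3\lambda^2\qquad\text{for }-\tfrac34\le\lambda\le1 .
\end{equation}
Indeed, the denominator is positive, and \eqref{eq:poly} is equivalent to the
nonnegativity of
\begin{align*}
 &(2+8\lambda^2)(135+84\lambda-16\lambda^2)
 -3(3+2\lambda)^2(9-4\lambda+16\lambda^2)\\
 &\qquad=27-48\lambda+652\lambda^2+144\lambda^3-320\lambda^4 .
\end{align*}
For $|\lambda|\le1$, this polynomial is at least
$27-48\lambda+188\lambda^2>0$.

Now write $6=6t^2+6\sum_i\zeta_i^2$ in \eqref{eq:form}, and complete the
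square in each $\xi_i$. By \eqref{eq:poly}, the remaining coefficient of
$\zeta_i^2$ is at least
\[
 6-(1-\lambda_i)\bigl(\tfrac{47}8+6\lambda_i+3\lambda_i^2\bigr)
 =\tfrac18-\tfrac18\lambda_i+3\lambda_i^2(1+\lambda_i)
 \ge\tfrac18-\tfrac1{768}>\tfrac1{12}.
\]
Next complete the square in $h$. Since $0\le V\le\frac{21}{16}H^3$, the
remaining coefficient of $t^2$ is at least
\[
 6-\frac92\cdot\frac{21}{16}=\frac3{32}>\frac1{12}.
\]
As $|\zeta|^2+t^2=1$, this proves \eqref{eq:form}.
\end{proof}

\begin{corollary}\label{cor:weighted}
Let $\Sigma^8$ be stable. Let $\eta\in C_c^\infty(\mathbb R^9)$, with
$0\le\eta\le1$ and $r>0$ on $\Sigma\cap\operatorname{spt}\eta$. Then
\begin{equation}\label{eq:weighted}
 \int\frac{\eta^2H^3}{r^4}\le48\int\frac{\eta^2H^2|Ae|}{r^4}
 +C\int H^3\Bigl(\frac{|D\eta|}{r^3}+\frac{|D\eta|^2+|D^2\eta|}{r^2}\Bigr),
\end{equation}
where $C$ is an absolute constant.
\end{corollary}

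\begin{proof}
Multiply \eqref{eq:pointwise} by $\eta^2$ and integrate. By \eqref{eq:stable}
for $f\eta$, the integral of the left-hand side is at most
\[
 \int\Bigl(-2\eta\langle Y,\nabla\eta\rangle
 +\tfrac94f\eta\,T(\nabla f,\nabla\eta)+\tfrac98f^2|\nabla\eta|_T^2\Bigr).
\]
The terms containing $\nabla H$ add up to
\[
 \frac1{16}\int r^{-2}\,T\bigl(\nabla(H^2),\nabla(\eta^2)\bigr)
 =-\frac1{16}\int H^2
 \Bigl(r^{-2}L(\eta^2)-2r^{-3}T\bigl(\zeta,\nabla(\eta^2)\bigr)\Bigr).
\]
By \eqref{eq:Leta} and $0\le T\le2Hg$, all terms are now bounded by a
multiple of the last integral in \eqref{eq:weighted}.
\end{proof}

\subsection{The stable Bernstein theorem}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
(i) The assertion is unaffected by translations, so we may assume that
$0\notin X(\Sigma)$. Let $\Sigma'=\Sigma\times\mathbb R^{7-n}$, a hypersurface
of $\mathbb R^8$, and set
\[
 I(R)=\int_{\Sigma'\cap\{r<R\}}H^3r^{-4}.
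\]
The product $\Sigma'\times\mathbb R$ is stable, misses the vertical axis, and
has $Ae=0$. Apply \eqref{eq:weighted} to it with $\eta=\chi(r/R)\chi(z/M)$,
divide by $M$, and let $M\to\infty$. The terms with a $z$-derivative of
$\eta$ disappear in the limit, and we obtain
\[
 I(R)\le CR^{-4}\int_{\Sigma'\cap\{R\le r<2R\}}H^3
 \le16C\bigl(I(2R)-I(R)\bigr).
\]
Thus $I(2R)\ge2^\varepsilon I(R)$, where $2^\varepsilon=1+1/(16C)$. If
$\Sigma$ is not a hyperplane, then $H\not\equiv0$, and so
$I(R)\ge cR^\varepsilon$ for large $R$. Consequently,
\[
 cR^{4+\varepsilon}\le C\int_{\Sigma'\cap\{r<2R\}}H^3
 \le CR^{7-n}\int_{\Sigma\cap B_{2R}}H^3 .
\]

(ii) Rescale $\Sigma$ by the factor $1/R$, with $R$ large. On
$B_4\setminus B_{1/2}$, condition \eqref{eq:weak} gives
$H^{2/m}\le C(1+\kappa_n^2)$, with $C$ independent of $R$. By
Lemma~\ref{lem:algebra},
\[
 H^{3+2/m}\le C(H^3+VH^2)\qquad\text{on }B_4\setminus B_{1/2}.
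\]
Let $\psi$ be a cutoff supported in this annulus and equal to $1$ on
$B_2\setminus B_1$. Use Lemma~\ref{lem:ssy} with $q=1$ and
$\eta^2=\psi^{3m+2}$, and then H\"older's inequality and the volume bound:
\[
 \int H^{3+2/m}\psi^{3m+2}\le C\int H^3\psi^{3m}
 \le C\Bigl(\int H^{3+2/m}\psi^{3m+2}\Bigr)^{\frac{3m}{3m+2}} .
\]
Hence all these integrals are bounded independently of $R$. In the original
scale, $\int_{B_{2R}\setminus B_R}H^3\le CR^{n-3}$. Summing over dyadic annuli
gives $\int_{B_R}H^3\le CR^{n-3}\log R$ for large $R$. By (i), $\Sigma$ is a
hyperplane.

The statement about graphs follows from Lemma~\ref{lem:graph}.
\end{proof}

\section{Entire graphs in dimension eight}\label{sec:graph}

From now on $n=8$, and $\Sigma$ is stable and satisfies \eqref{eq:elliptic}.
Constants may depend on $\delta$. By Lemma~\ref{lem:algebra},
\begin{equation}\label{eq:uniform}
 3\delta H^3\le V\le2H^3,\qquad \tfrac35\delta Hg\le T\le2Hg .
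\end{equation}
Put $a=T/H$ where $H>0$, and $a=g$ where $H=0$. The operator
$\mathcal L=a^{ij}\nabla^2_{ij}$ is uniformly elliptic, with measurable
coefficients, and
\begin{equation}\label{eq:nondiv}
 \mathcal LX=0,\qquad \mathcal LH\ge-2H^3,\qquad
 \mathcal L\varphi\le0\quad\text{if $\Sigma$ is a graph}.
\end{equation}
Where $H>0$, this follows from \eqref{eq:L}. At a zero of $H$, it follows from
$\Delta X=-H\nu=0$, $\Delta H\ge0$ and $\Delta\nu=\nabla H-|A|^2\nu=0$.

We measure curvature by the scale-invariant quantity
\[
 \Theta(p,\rho)=\rho^{-5}\int_{B_\rho(p)}H^3,\qquad p\in\mathbb R^9 .
\]

\subsection{The $\varepsilon$-regularity theorem}

For stable minimal hypersurfaces, results of this type were proved by
Bellettini \cite{Bellettini} and by Hong, Li and Wang \cite{HLW1}. As in
\cite{Bellettini}, a superlinear gain comes from the Michael--Simon
inequality \cite{MS}. In dimension eight its $L^2$ form is
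\begin{equation}\label{eq:MS}
 \Bigl(\int|w|^{8/3}\Bigr)^{3/4}\le C\int\bigl(|\nabla w|^2+H^2w^2\bigr),
 \qquad w\in C^1_c(\Sigma).
\end{equation}

\begin{lemma}\label{lem:gain}
For every ball, $\rho^{-3}\int_{B_\rho(p)}H^5\le C\,\Theta(p,8\rho)^{4/3}$.
\end{lemma}

\begin{proof}
Take $p=0$ and $\rho=1$. Lemma~\ref{lem:ssy} with $q=1$, together with
\eqref{eq:uniform}, gives
\[
 \int_{B_4}\bigl(H^5+H|\nabla H|^2\bigr)\le C\int_{B_8}H^3 .
\]
Applying \eqref{eq:MS} to $H^{3/2}\chi(|X|/2)$, we get
$\int_{B_2}H^4\le C(\int_{B_8}H^3)^{4/3}$. Lemma~\ref{lem:ssy} with
$q=\frac32$ gives $\int_{B_1}H^6\le C\int_{B_2}H^4$. Finally,
$H^5\le H^4+H^6$.
\end{proof}

\begin{lemma}\label{lem:persist}
There is $\varepsilon_1=\varepsilon_1(\delta)>0$ such that
$\Theta(p,R)\le\varepsilon_1$ implies $\Theta(p,\rho)\le C\,\Theta(p,R)$ for
all $0<\rho\le R$.
\end{lemma}

\begin{proof}
Take $p=0$ and $R=32$, and put $\gamma=\int_{B_{32}}H^3$. We may assume that
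$\gamma>0$ and $\rho\le1$. Set
\[
 s=(|X|^2+\rho^2)^{1/2},\qquad
 Z=\frac{2H}{3s^3}\,T\nabla H+\frac1{s^4}\bigl(H^2T+H\,TA\bigr)\nabla s .
\]
Since $\nabla^2(s^2/2)=g-\langle X,\nu\rangle A$, a calculation as in
Proposition~\ref{prop:pointwise} gives
\begin{align*}
 \Div Z={}&\tfrac23s^{-3}\bigl(|\nabla H|_T^2+HQ-VH^2\bigr)
 +s^{-4}(TA)(\nabla H,\nabla s)\\
 &+s^{-5}\bigl[7H^3-5H^2|\nabla s|_T^2-5H(TA)(\nabla s,\nabla s)
 -\langle X,\nu\rangle HV\bigr].
\end{align*}
Where $H>0$, put $\xi_i=sH_i/H$ and use $HQ\ge\frac12|\nabla H|_T^2$. The
terms not containing $V$ are then bounded below by $s^{-5}H^3$ times
\[
 7+\sum_i(1-\lambda_i)\bigl[\xi_i^2+\lambda_i\xi_is_i-5(1+\lambda_i)s_i^2\bigr]
 \ge7-\sum_i\Bigl(5-5\lambda_i^2+\frac{\lambda_i^2(1-\lambda_i)}4\Bigr)s_i^2
 \ge2 .
\]
Here we used $|\nabla s|\le1$. By $V\le2H^3$ and Young's inequality,
\[
 \Div Z\ge s^{-5}H^3-Cs^{-3}H^5 .
\]
This also holds where $H=0$. Multiply by $\chi(|X|)$ and integrate by parts,
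twice in the term of $Z$ that contains $H\nabla H$. Since $s\ge1$ wherever the
cutoff is not locally constant, we obtain
\begin{equation}\label{eq:J}
 J(\rho):=\int_{B_1}s^{-5}H^3\le C\gamma+C\int_{B_2}s^{-3}H^5 .
\end{equation}

Consider the radii $\rho_j=2^j\rho$ with $j\ge0$ and $\rho_j\le4$. They satisfy
\[
 s^{-3}\le8\sum_j\rho_j^{-3}\mathbf 1_{B_{\rho_j}}\quad\text{on }B_2,\qquad
 \sum_j\rho_j^{-5}\mathbf 1_{B_{8\rho_j}}\le Cs^{-5}\mathbf 1_{B_{32}} .
\]
Lemma~\ref{lem:gain} therefore gives
\[
 \int_{B_2}s^{-3}H^5\le C\Bigl(\sum_j\Theta(0,8\rho_j)\Bigr)^{4/3}
 \le C\bigl(J(\rho)+\gamma\bigr)^{4/3}.
\]
By \eqref{eq:J}, the function $F=J+\gamma$ satisfies
$F\le C_1\gamma+C_1F^{4/3}$ for some $C_1=C_1(\delta)\ge2$. If $\gamma$ is
small, this excludes the value $F=2C_1\gamma$. But $F$ is continuous on
$(0,1]$ and $F(1)\le2\gamma$. Hence $F<2C_1\gamma$ on $(0,1]$. Since
$\Theta(0,\rho)\le CJ(\rho)$, the lemma follows.
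\end{proof}

\begin{proposition}\label{prop:epsilon}
There is $\varepsilon_0=\varepsilon_0(\delta)>0$ such that
$\Theta(p,R)\le\varepsilon_0$ implies $H\le8/R$ on $\Sigma\cap B_{R/4}(p)$.
\end{proposition}

\begin{proof}
For $p'\in B_{R/2}(p)$ we have $\Theta(p',R/2)\le32\varepsilon_0$. If
$\varepsilon_0$ is small, Lemma~\ref{lem:persist} gives
$\Theta(p',\rho)\le C\varepsilon_0$ for all $\rho\le R/2$.

It suffices to show that $(R/2-|X-p|)H<2$ on $\Sigma\cap B_{R/2}(p)$. Suppose
not, and consider a maximum point of this function, with position $p'$.
Rescale so that $H=1$ there. Then $B_1(p')\subset B_{R/2}(p)$, and
$|A|=H\le2$ on $B_1(p')$. Thus a neighborhood of the maximum point is a graph
with bounded gradient over a ball of fixed radius in its tangent plane. Since
$\mathcal LX=0$, the operator $\mathcal L$ has no first-order terms in these
coordinates, and $\mathcal LH\ge-8H$ by \eqref{eq:nondiv}. The local maximum
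principle \cite[Theorem~9.20]{GT} bounds the value of such a subsolution at
the center by its $L^3$ norm. Hence
$1\le C\,\Theta(p',1)\le C\varepsilon_0$, which is false for small
$\varepsilon_0$.
\end{proof}

\subsection{Regular points on the vertical axis}

In the rest of the paper, $\Sigma$ is the graph of $u$ over $\mathbb R^8$.
Note that the last two estimates in the next lemma hold on a whole vertical
cylinder, with no restriction on the height.

\begin{lemma}\label{lem:apriori}
For all $p\in\mathbb R^9$ and $R>0$,
\[
 \Theta(p,R)+R^{-3}\int_{B_R(p)}H^5\le C,\qquad
 \int_{B'_R}H^3\,dx\le CR^5,\qquad
 \int_{\{r<R\}}H|Ae|^2\le CR^5 .
\]
\end{lemma}

\begin{proof}
Take $R=1$. Let $\psi=\chi(|X-p|)$, and use Lemma~\ref{lem:ssy} with $q=1$ and
$\eta^2=\psi^5$. This gives $\int H^5\psi^5\le C\int H^3\psi^3$. The first
estimate follows from H\"older's inequality and Lemma~\ref{lem:graph}.

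Now let $\psi=\chi(r)$, which has compact support on the graph. By
$L\varphi=-V\varphi$ and \eqref{eq:Leta},
\[
 3\delta\int H^3\psi^3\,dx\le\int V\varphi\psi^3\,d\mu
 =-\int\varphi L(\psi^3)\,d\mu\le C\int H\psi\,dx .
\]
H\"older's inequality gives the second estimate. Finally, multiplying
$L\varphi=-V\varphi$ by $\varphi\psi^2$ and integrating, we get
\[
 \int\psi^2|\nabla\varphi|_T^2
 \le\int\varphi^2\bigl(2V\psi^2+4|\nabla\psi|_T^2\bigr)
 \le C\int_{B'_2}(H^3+H)\,dx\le C .
\]
Since $\nabla\varphi=-Ae$, the third estimate follows from \eqref{eq:uniform}.
\end{proof}

\begin{proposition}\label{prop:axis}
There are $\theta\in(0,1)$ and $M\ge1$, depending only on $\delta$, with the
following property. For every $R>0$ there are $z^+\in[MR,2MR]$ and
$z^-\in[-2MR,-MR]$ such that
\[
 H\le\frac8{\theta R}\qquad\text{on }\Sigma\cap B_{\theta R/4}\bigl((0,z^\pm)\bigr).
\]
\end{proposition}

\begin{proof}
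Take $R=1$. Let $\theta=2^{-k}$ and $M=\theta^{-8}$, where the integer $k\ge1$
will be chosen at the end. The constants $C$ below do not depend on $k$.
Covering a cylinder by balls and using Lemma~\ref{lem:apriori}, we have
\begin{equation}\label{eq:cylinder}
 \int_{\{r\le\rho,\ |z|\le6M\}}H^3\le CM\rho^4\qquad\text{for }0<\rho\le2 .
\end{equation}
Apply \eqref{eq:weighted} with
\[
 \eta=\chi(r)\bigl(1-\chi(2r/\theta)\bigr)\chi\bigl(z/(3M)\bigr).
\]
The factor multiplying $H^3$ in its last integral is at most $C\theta^{-4}$
for $r\le\theta$, and at most $Cr^{-3}$ for $r\ge\theta$. By
\eqref{eq:cylinder} and a dyadic decomposition, that integral is at most $CM$.
By \eqref{eq:cylinder} and Lemma~\ref{lem:apriori},
\[
 \int\frac{\eta^2H^2|Ae|}{r^4}
 \le C\theta^{-4}\Bigl(\int\eta^2H^3\Bigr)^{1/2}
 \Bigl(\int_{\{r<2\}}H|Ae|^2\Bigr)^{1/2}
 \le C\theta^{-4}M^{1/2}=CM .
\]
Using \eqref{eq:cylinder} once more for $r\le\theta$, we conclude that
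\[
 \int_{\{r\le1,\ |z|\le3M\}}\frac{H^3}{\max\{r,\theta\}^4}\le CM .
\]
By Fubini's theorem,
\[
 \sum_{j=0}^k\int_{-2M}^{2M}\Theta\bigl((0,z),2^{-j}\bigr)\,dz
 \le2\sum_{j=0}^k2^{4j}\int_{\{r\le2^{-j},\ |z|\le3M\}}H^3\le CM .
\]
Hence each of the intervals $[M,2M]$ and $[-2M,-M]$ contains a number $z$ such
that $\Theta((0,z),2^{-j})\le C/k$ for some $j\le k$. Fix $k$ with
$C/k\le\varepsilon_0$, and apply Proposition~\ref{prop:epsilon}.
\end{proof}

\subsection{Completion of the proof}

Two more facts are needed. The first is that no area is lost in a limit of
entire solutions. In particular, such a limit has multiplicity one.

\begin{lemma}\label{lem:compact}
Let $u_j$ be entire solutions satisfying \eqref{eq:elliptic} with the same
$\delta$. Denote their epigraphs by $E_j$ and their area measures by $\mu_j$.
After passing to a subsequence, $E_j\to E_\infty$ in $L^1_{\rm loc}$, and
$\mu_j$ converges weakly to the perimeter measure $|D\mathbf 1_{E_\infty}|$.
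If $E_\infty$ coincides with a half-space in $B_{2\rho}$, then
$\int_{B_\rho}H^3\,d\mu_j\to0$.
\end{lemma}

\begin{proof}
The $L^1_{\rm loc}$ convergence follows from Lemma~\ref{lem:graph} and
compactness in $BV$. Let $0\le\eta\in C_c^\infty(\mathbb R^9)$. By
Lemma~\ref{lem:apriori}, the functions
$\Div(\eta N_j)=\eta H_j(x)+\langle D\eta,N_j\rangle$ are bounded in
$L^3(\mathbb R^9)$. They have a common compact support, and $|N_j|=1$. Hence
\begin{align*}
 \int\eta\,d\mu_j=\int_{E_j}\Div(\eta N_j)\,dx\,dz
 &=\int_{E_\infty}\Div(\eta N_j)\,dx\,dz+o(1)\\
 &\le\int\eta\,d|D\mathbf 1_{E_\infty}|+o(1).
\end{align*}
Lower semicontinuity of the perimeter gives the opposite inequality.

Suppose now that, in $B_{2\rho}$, the set $E_\infty$ is a half-space with
outer normal $\omega$. Put $w=1-\langle\nu,\omega\rangle\in[0,2]$. If $\eta$ is
supported in $B_{2\rho}$, then
\[
 \int\eta w\,d\mu_j
 =\int\eta\,d\mu_j-\int_{E_j}\langle D\eta,\omega\rangle\,dx\,dz
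 \longrightarrow0 .
\]
Thus $\int w^{5/2}\,d\mu_j\to0$ on compact subsets of $B_{2\rho}$. By
\eqref{eq:L} we have $Lw=V(1-w)$, and so
\[
 \int V\eta\,d\mu_j=\int w\,(V\eta+L\eta)\,d\mu_j .
\]
By Lemma~\ref{lem:apriori} and \eqref{eq:Leta}, $V\eta+L\eta$ is bounded in
$L^{5/3}(\mu_j)$. Hence the right-hand side tends to zero. Since
$V\ge3\delta H^3$, the lemma follows.
\end{proof}

The second fact is a Liouville theorem under a one-sided linear bound. Its
first step uses Korevaar's cutoff for the gradient estimate \cite{Korevaar}.

\begin{lemma}\label{lem:linear}
Suppose that there are $C_0\ge1$ and $\rho_j\to\infty$ such that, for each
$j$, either $u\le C_0\rho_j$ on $B'_{\rho_j}$ or $u\ge-C_0\rho_j$ on
$B'_{\rho_j}$. Then $u$ is affine.
\end{lemma}

\begin{proof}
We first bound the gradient. Fix $x_0\in\mathbb R^8$. For large $j$, one of
the functions $C_0\rho_j\mp u$ is nonnegative on $B'_{\rho_j/2}(x_0)$ and is
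at most $2C_0\rho_j$ at $x_0$. Translate and rescale so that this ball becomes
$B'_1$. We obtain a function $w=\text{const}\mp z$ on the graph, with $w\ge0$
over $B'_1$ and $w\le b:=4C_0$ over the origin. Set
\[
 \psi=1-|x|^2-\frac w{2b},\qquad \eta=\exp(\beta\psi)-1,
\]
where $\beta>0$. Then $\psi\le1$ over $B_1'$, $\psi\ge\frac12$ over the
origin, and $\psi\le0$ over $\partial B'_1$. So $\eta/\varphi$ has a positive
interior maximum $\ell$. At the maximum point, $\eta-\ell\varphi$ also has a
local maximum. By \eqref{eq:nondiv}, $\mathcal L\eta\le0$ there, which gives
\[
 \beta\,a(\nabla\psi,\nabla\psi)\le-\mathcal L\psi=\mathcal L|x|^2\le C .
\]
We have $|e|^2=1-\varphi^2$ and $|\langle\nabla|x|^2,e\rangle|\le2\varphi$. If
$\varphi\le1/(16b)$ at the maximum point, then
\[
 |\nabla\psi|\ge|\langle\nabla\psi,e\rangle|
 \ge\frac{1-\varphi^2}{2b}-2\varphi\ge\frac1{4b}.
\]
This is impossible once $\beta=\beta(\delta,b)$ is large. Therefore
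$\ell\le16b\exp\beta$, and $\varphi(x_0)\ge c(\delta,C_0)>0$. This bound does
not depend on $x_0$.

Now put $G=H/\varphi$, which is comparable to $H$. By \eqref{eq:L},
\[
 \Div(\varphi^2T\nabla G)=\varphi LH-HL\varphi=\varphi Q\ge0 .
\]
Let $\eta$ be any compactly supported Lipschitz function. Testing with
$G^5\eta^2$ gives $\int\eta^2|\nabla(G^3)|_T^2\le C\int G^6|\nabla\eta|_T^2$.
Then \eqref{eq:stable} for $G^3\eta$, together with \eqref{eq:uniform}, yields
\[
 \int H^9\eta^2\le C\int H^7|\nabla\eta|^2 .
\]
Take $\eta^2=\chi(|X|/R)^9$. By H\"older's inequality and
Lemma~\ref{lem:graph}, $\int_{B_R}H^9\le CR^{-9}\mu(B_{2R})\le C/R$. Letting
$R\to\infty$ gives $A\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
By adding variables on which $u$ does not depend, we may assume that $n=8$.
Suppose that $u$ is not affine. By Lemma~\ref{lem:linear},
\[
 \rho^{-1}\sup_{B'_\rho}u\to+\infty,\qquad
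 \rho^{-1}\inf_{B'_\rho}u\to-\infty\qquad\text{as }\rho\to\infty .
\]
Hence there are radii $d_j\ge1$, with $d_j/j\to0$, such that $u$ takes every
value in $[-2Mj,2Mj]$ on $B'_{d_j}$. Put $s_j=\sqrt{jd_j}$, so that
\[
 s_j\to\infty,\qquad s_j/j\to0,\qquad d_j/s_j\to0 .
\]
Let $z_j^\pm$ be given by Proposition~\ref{prop:axis} with $R=j$, and define
\[
 u_j(x)=\frac{u(s_jx)}{s_j},\qquad u_j^\pm(x)=\frac{u(s_jx)-z_j^\pm}{s_j}.
\]
Then $u_j^+<u_j<u_j^-$. By Lemma~\ref{lem:compact}, along a subsequence their
epigraphs converge to sets
\begin{equation}\label{eq:nested}
 E^-_\infty\subset E_\infty\subset E^+_\infty .
\end{equation}

The graphs of $u_j^\pm$ satisfy $|A|\le8s_j/(\theta j)\to0$ on balls about the
origin of radius $\theta j/(4s_j)\to\infty$. They also pass within distance
$d_j/s_j\to0$ of the origin. By the area bound, a bounded number of almost
flat sheets meets any fixed ball. After passing to a further subsequence, each
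of the two sequences of graphs therefore converges locally in $C^1$, with
finite multiplicities, to a locally finite union of hyperplanes containing the
origin. These hyperplanes are parallel, because the graphs are embedded. By
Lemma~\ref{lem:compact}, the limit measure is $|D\mathbf 1_{E_\infty^\pm}|$.
Thus $\mathbf 1_{E_\infty^\pm}$ is locally constant off the hyperplanes and
jumps across each of them.

It follows that, in some ball $B_{2\rho}$, both $E_\infty^-$ and $E_\infty^+$
are half-spaces whose boundaries pass through the origin. By
\eqref{eq:nested}, these half-spaces coincide with each other and with
$E_\infty$ in $B_{2\rho}$. The last assertion of Lemma~\ref{lem:compact},
applied to $u_j$, now shows that the graph of $u$ satisfies
\[
 \Theta(0,\rho s_j)\longrightarrow0 .
\]
By Proposition~\ref{prop:epsilon}, $H\le8/(\rho s_j)$ on
$\Sigma\cap B_{\rho s_j/4}$ for large $j$. Letting $j\to\infty$ gives
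$|A|=H\equiv0$. This contradicts the assumption that $u$ is not affine.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ACC} H. Alencar, M. do Carmo and A. G. Colares,
\emph{Stable hypersurfaces with constant scalar curvature},
Math. Z. \textbf{213} (1993).

\bibitem{ACE} H. Alencar, M. do Carmo and M. F. Elbert,
\emph{Stability of hypersurfaces with vanishing $r$-mean curvatures in
Euclidean spaces}, J. Reine Angew. Math. \textbf{554} (2003).

\bibitem{ACS} H. Alencar, M. do Carmo and G. Silva Neto,
\emph{Stable hypersurfaces with zero scalar curvature in Euclidean space},
Ark. Mat. \textbf{54} (2016); arXiv:1510.03741.

\bibitem{ASZ} H. Alencar, W. Santos and D. Zhou,
\emph{Stable hypersurfaces with constant scalar curvature},
Proc. Amer. Math. Soc. \textbf{138} (2010); arXiv:0909.2042.

\bibitem{Almgren} F. J. Almgren,
\emph{Some interior regularity theorems for minimal surfaces and an extension
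of Bernstein's theorem}, Ann. of Math. \textbf{84} (1966).

\bibitem{BC} J. L. M. Barbosa and M. do Carmo,
\emph{On stability of cones in $\mathbb R^{n+1}$ with zero scalar curvature},
Ann. Global Anal. Geom. \textbf{28} (2005).

\bibitem{Bellettini} C. Bellettini,
\emph{Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via
iteration \`a la De Giorgi}, arXiv:2310.01340.

\bibitem{BDG} E. Bombieri, E. De Giorgi and E. Giusti,
\emph{Minimal cones and the Bernstein problem},
Invent. Math. \textbf{7} (1969).

\bibitem{CY} S. Y. Cheng and S.-T. Yau,
\emph{Hypersurfaces with constant scalar curvature},
Math. Ann. \textbf{225} (1977).

\bibitem{DG} E. De Giorgi,
\emph{Una estensione del teorema di Bernstein},
Ann. Scuola Norm. Sup. Pisa \textbf{19} (1965).

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer, 1983.

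\bibitem{HLW1} H. Hong, H. Li and G. Wang,
\emph{On $\delta$-stable minimal hypersurfaces in $\mathbb R^{n+1}$},
arXiv:2407.03222.

\bibitem{HLW2} H. Hong, H. Li and G. Wang,
\emph{The stable Bernstein theorem in $\mathbb R^7$}, arXiv:2609.15720.

\bibitem{HL} J. Hounie and M. L. Leite,
\emph{The maximum principle for hypersurfaces with vanishing curvature
functions}, J. Differential Geom. \textbf{41} (1995).

\bibitem{Korevaar} N. J. Korevaar,
\emph{A priori interior gradient bounds for solutions to elliptic Weingarten
equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{4} (1987).

\bibitem{MS} J. H. Michael and L. M. Simon,
\emph{Sobolev and mean-value inequalities on generalized submanifolds of
$\mathbb R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973).

\bibitem{QY} G. Qiu and J. Yan,
\emph{Interior curvature estimates for the graphical scalar curvature equation
in all dimensions}, arXiv:2609.02581.

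\bibitem{Reilly} R. C. Reilly,
\emph{Variational properties of functions of the mean curvatures for
hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973).

\bibitem{SS} J. Sato and V. F. de Souza Neto,
\emph{Complete and stable $O(p+1)\times O(q+1)$-invariant hypersurfaces with
zero scalar curvature in Euclidean space $\mathbb R^{p+q+2}$},
Ann. Global Anal. Geom. \textbf{29} (2006).

\bibitem{SSY} R. Schoen, L. Simon and S.-T. Yau,
\emph{Curvature estimates for minimal hypersurfaces},
Acta Math. \textbf{134} (1975).

\bibitem{SY} R. Shankar and Y. Yuan,
\emph{Hessian estimates for the sigma-2 equation in dimension four},
Ann. of Math. \textbf{201} (2025).

\bibitem{SN} G. Silva Neto,
\emph{On stable hypersurfaces with vanishing scalar curvature},
Math. Z. \textbf{277} (2014); arXiv:1305.5819.

\bibitem{Simons} J. Simons,
\emph{Minimal varieties in Riemannian manifolds},
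Ann. of Math. \textbf{88} (1968).

\end{thebibliography}
\end{document}
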